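\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xs}{\mathsf{S}}
\newcommand{\xl}{\mathsf{L}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Shadows and the $1/3$ phenomenon in sorting via chip-firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labeled chip-firing on the line always sorts an even number of chips, but may fail to sort an odd number. Hopkins, McConville, and Propp conjectured that, in the odd case, a random run sorts with probability tending to $1/3$. We prove this, with a stretched-exponential error term, for both of their step-by-step protocols: choosing a random legal move, and choosing a random unstable site. The main tool is a probabilistic version of the shadow majorization that bounds the bandwidth in flip-sort. For their third protocol, a uniformly random complete run, we do not prove the conjecture, but we reduce it to a statement about unlabeled chips.

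\medskip\noindent
\textbf{Keywords:} permutation, sorting, chip-firing, bandwidth, zero-one principle, last passage percolation
\end{abstract}

\section{Introduction and definitions}

\subsection{Sorting via chip-firing}

Many sorting procedures consist of one move, repeated many times: two items are compared, and the smaller one is put on the left. In a sorting network~\cite[Sec.~5.3.4]{Knuth}, these moves are carefully scheduled. Hopkins, McConville, and Propp~\cite{HMP} found a procedure that needs no schedule.

Put chips labeled $1,\dots,n$ on one site of $\mathbb Z$. A \emph{firing} takes two chips that share a site, moves the smaller one step to the left, and moves the larger one step to the right. A site with at least two chips is \emph{unstable}. When no unstable site remains, we read the chips from left to right and obtain a permutation, the \emph{output}. For even $n$, the output is the identity $\id$, whatever choices are made~\cite[Thm.~13]{HMP}.

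In this article $n=2m+1$ is \textbf{odd}, and the chips start at site $m+1$. Here is the beginning of a run for $n=5$, with bars separating the sites $1,\dots,5$:
\[
\cdot|\cdot|12345|\cdot|\cdot\;\mapsto\;
\cdot|4|123|5|\cdot\;\mapsto\;
\cdot|14|3|25|\cdot\;\mapsto\;
1|\cdot|34|25|\cdot\;\mapsto\;
1|\cdot|234|\cdot|5 .
\]
The last firing now produces $12345$, $12435$, or $13245$. Far worse outputs occur in general, since any prescribed chip can be kept on the initial site throughout. This led the authors of~\cite{HMP} to consider three random protocols:
\begin{itemize}
\item[(P1)] at each step, choose a legal firing uniformly at random;
\item[(P2)] at each step, choose an unstable site uniformly, and then a pair of its chips uniformly;
\item[(P3)] choose a complete run uniformly among all complete runs.
\end{itemize}
They conjectured~\cite[Conj.~27]{HMP} that under each of them the probability of sorting tends to $1/3$.

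The earlier results closest to ours are the following.
\begin{itemize}
\item The last firing always chooses two chips out of three, which gives the upper bound $1/3$; see~\cite{HMP}.
\item Klivans and Liscio~\cite{KL} reproved the even case by showing that the final firings are ordered like a grid, and they discussed what this approach gives for odd $n$.
\item Ayyer, Hathcock, and Tetali~\cite{AHT}, and Ayyer and B\'enyi~\cite{AB}, studied the process started from a permutation with one extra chip. There the output is deterministic.
\end{itemize}
To our knowledge, the probability of sorting was not known to stay bounded away from $0$ under any of the three protocols.

\subsection{Summary of our results}

In a \emph{local protocol}, an unstable site with $c$ chips is chosen with probability proportional to a weight $w(c)$, where $w(c)\ge w(2)=1$, and then a uniform pair of its chips is fired. The weights $w(c)=\binom c2$ give (P1), and $w(c)=1$ gives (P2). Throughout, $\delta$ denotes a positive absolute constant that may change from line to line.

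\begin{theorem}\label{thm:main}
For every local protocol and all large odd $n$,
\[
\tfrac13-\exp(-\delta n^{1/40})\;\le\;\PP(\text{the output is }\id)\;\le\;\tfrac13 .
\]
With probability at least $1-\exp(-\delta n^{1/40})$, the output is $\id$ or an adjacent transposition.
\end{theorem}

This proves the conjecture for (P1) and (P2). Protocol (P3) is not local, and we do not settle it.

Section~\ref{sec:profile} collects deterministic facts about the \textbf{unlabeled} process.

Section~\ref{sec:band} shows that, for \emph{every} order in which the sites may fire, the chips are likely to form a permutation of \textbf{logarithmic bandwidth} near the end of the run. The method comes from the analysis of flip-sort by Asinowski, Banderier, and Hackl~\cite[Sec.~4]{ABH}, which builds on Ungar~\cite{Ungar}. They project a permutation to its $k$-shadows, majorize the paths of the small letters by explicit paths, and let $k$ vary to bound the bandwidth. In chip-firing, a small chip can move right or stay behind in a pile, so we use a majorization that holds with high probability.

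Section~\ref{sec:waves} deals with the \textbf{last firings}. If they stay away from the two ends, then they act as passes of a noisy bubble sort, and only the error made in the last pass survives.

Section~\ref{sec:random} shows that, under a local protocol, the last firings do stay away from the ends. This is the only section that does not apply to (P3).

\section{The unlabeled process: profiles and layers}\label{sec:profile}

\subsection{Definitions and notation}

Put $d(x)=\min(x,n+1-x)$. We quote two facts from~\cite{HMP}, in our coordinates.
\begin{itemize}
\item[(F1)] Every run ends with one chip on each of the sites $1,\dots,n$. Site $x\in[1,n]$ fires exactly $\binom{d(x)}2$ times, and no other site fires (\cite[Lemma~4 and Prop.~5]{HMP}, going back to~\cite{ALSSTW}). In particular, there are fewer than $n^3$ firings.
\item[(F2)] Chip $i$ always lies between the sites $m+1-\lfloor (n+1-i)/2\rfloor$ and $m+1+\lfloor i/2\rfloor$ (\cite[Lemma~12]{HMP}).
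\end{itemize}
The rules are invariant under the \emph{mirror symmetry}, which reverses both the sites and the labels.

\begin{definition}[Firing order]
The \emph{firing order} of a run is the sequence of sites that fire. To \emph{execute} a firing order means to fire these sites in turn, each time choosing a uniform pair among the chips present.
\end{definition}

Under a local protocol, and also under (P3), the run conditioned on its firing order is an execution of that order. Indeed, neither the weights nor the numbers of available pairs depend on the labels.

\begin{definition}[Profile, drops, layers]
At a given time, the \emph{profile} $u(x)$ is the number of firings that site $x$ has yet to make. Its \emph{drops} are $g^\pm(x)=u(x)-u(x\pm1)$. We write $(x,j)$ for the firing made by $x$ when $u(x)=j$. The firings $(x,j)$ with a fixed $j$ form the $j$th \emph{layer}, and $p_j$ denotes the site of the last firing of this layer.
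\end{definition}

Let $c(x)$ be the current number of chips at $x$. By (F1), for $1\le x\le n$,
\begin{equation}\label{eq:count}
c(x)=1+g^-(x)+g^+(x),\qquad \#\{\text{chips to the left of }x\}=x-1-g^-(x).
\end{equation}
Just before the last firing, both drops at its site equal $1$, so three chips are present. The output can be $\id$ only if the smallest and the largest of them are chosen. This is the upper bound in Theorem~\ref{thm:main}.

\subsection{The shape of the profile}

For an integer $\rho\ge0$, put $\ell_\rho(x)=\sum_{i=1}^x\min(i-1,\rho)$. Thus $\ell_\rho(x)=\binom x2$ for $x\le\rho+1$, and $\ell_\rho(x)=\rho x-\rho(\rho+1)/2$ for $x\ge\rho$.

\begin{proposition}\label{prop:shape}
At all times, the following hold for $1\le x\le y\le n$.
\begin{enumerate}
\item For each $j\ge1$, the set $\{u\ge j\}$ is an interval.
\item If some chip lies to the left of $x$, and some chip lies at or to the right of $y$, then $g^-(y)\le g^-(x)+1$.
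\item If $g^-(y)=\rho+1\ge2$, then $u(x)\ge\ell_\rho(x)$ and $u(y)>\ell_\rho(y)$.
\item If $u(y)<y$, then $g^-(y)\le1$. In general,
\[
g^-(y)\le1+\frac{2u(y)}y,\qquad g^-(y)\le1+\sqrt{2u(y)},\qquad g^-(y)\le 1+\frac{u(y)}{y-\sqrt{2u(y)}},
\]
the last bound provided that its denominator is positive. The same statements hold for $g^+(y)$, with the number $y$ replaced by $n+1-y$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. This holds initially. If $u(x)=j$ and $u(x\pm1)\ge j$, then $c(x)\le1$. Hence the interval can only lose its endpoints.

2. This is the classical argument on forbidden subconfigurations of sandpiles~\cite{Dhar}. Let $x<y$. All chips started together, so every site of $[x,y-1]$ has fired. For each of the $y-x-1$ edges of this interval, one endpoint has received a chip along that edge since its own latest firing. So the interval holds at least $y-x-1$ chips. By~\eqref{eq:count}, it holds exactly $y-x+g^-(x)-g^-(y)$.

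3. By~\eqref{eq:count}, some chip lies at or to the right of $y$. Let $i<y$. If no chip lies to the left of $i$, then $g^-(i)=i-1$. Otherwise $g^-(i)\ge\rho$ by part~2. Now sum over $i$.

4. Let $g^-(y)=\rho+1\ge2$. By~\eqref{eq:count}, $\rho\le y-2$. Therefore $\ell_\rho(y)$ is at least each of $y-1$, $\rho y/2$, $\rho^2/2$, and $\rho(y-\rho)$. Apply part~3, and then the mirror symmetry.
\end{proof}

\section{Arbitrary firing orders: shadows and bandwidth}\label{sec:band}

In this section we execute a fixed firing order. The profile is then deterministic, and only the labels are random.

\begin{theorem}\label{thm:band}
There is an absolute constant $z_0$ with the following property. For every firing order and every integer $z$ with $z_0\le z\le m$, with probability at least $1-n^6\,100^{-z}$, each chip $i$ is within distance $32z$ of site $i$ at all times at which $u\le d$ on $[1,n]$.
\end{theorem}

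We derive the theorem from a majorization principle, which we apply with two different barriers.

\subsection{Majorizing the paths of the small chips}

\begin{definition}[$k$-shadow and $\xs$-paths, after~\cite{ABH}]
Fix $k$. The \emph{$k$-shadow} of a configuration, or of a word, replaces the labels $\le k$ by $\xs$ (small) and the others by $\xl$ (large). Let $s_1\ge\dots\ge s_k$ be the sites of the small chips. The $r$th \emph{$\xs$-path} is the trajectory of $s_r$. Note that we count these paths \textbf{from the right}.
\end{definition}

Suppose that $x$ fires while the paths $r_1,\dots,r_2$ are at $x$. If the chosen pair contains a small chip, then path $r_2$ moves left. If both chosen chips are small, then path $r_1$ also moves right. No other path moves.

\begin{definition}[Barrier]
A \emph{barrier} consists of an integer $1\le M\le k$ and a function $\Phi(x,j)$ that is nonincreasing in $j$. For $r\le M$, the \emph{height} of the $r$th $\xs$-path is $H_r=r+\Phi(s_r,u(s_r))$. Put $q=100$. For a firing $(x,j)$ with $c$ chips present, put
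\[
a=\Phi(x,j)-\Phi(x-1,u(x-1)),\qquad b=\Phi(x+1,u(x+1))-\Phi(x,j),
\]
and $\tau=\Phi(x,j-1)-\Phi(x,j)\ge0$.

The firing is \emph{harmless} if, whichever pair is chosen, each of the first $M$ paths that was at $x$ has height $\le0$ afterwards. It is \emph{contracting} if all paths at $x$ have index $\le M$, if $b\ge0$, and if
\begin{equation}\label{eq:contract}
\frac c2\cdot\frac q{q-1}\,(q^\tau-1)\;\le\;1-q^{-a}-\frac{q^b-1}q .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:barrier}
Fix a barrier and a time $t_0$. The probability that the following three events all occur is at most $n^4q^{-z}$: all heights are $\le0$ at time $t_0$; every later firing is harmless or contracting; and $H_1\ge z$ at some time $\ge t_0$.
\end{proposition}

\begin{proof}
We use exponential weights, a standard device for biased exclusion processes (see e.g.~\cite{GPR}). Let $\Psi=\sum_{r\le M}q^{H_r}$. A harmless firing increases $\Psi$ by at most $n$.

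Consider a contracting firing, with the paths $r_1,\dots,r_2$ at its site. Let $P_1$ be the probability that at least one small chip is chosen, and $P_2$ the probability that two are chosen. Then $P_1\ge2/c$ and $P_2\le P_1$, and $P_2=0$ if $r_1=r_2$. The weights of the paths at this site form a geometric progression of ratio $q$. Hence the expected change of $\Psi$, divided by $q^{H_{r_2}}$, is at most
\[
\frac q{q-1}(q^\tau-1)-P_1(1-q^{-a})+P_2\,\frac{q^b-1}q .
\]
By~\eqref{eq:contract}, this is at most $0$.

Thus $\Psi+n\cdot(\text{number of remaining firings})$, stopped before the first firing that is neither harmless nor contracting, is a nonnegative supermartingale. If all heights are $\le0$ at time $t_0$, it starts from a value at most $n^4$. The maximal inequality gives the claim.
\end{proof}

\subsection{Bringing the small chips to the right scale}

\begin{proposition}\label{prop:far}
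There is an absolute constant $A\ge30$ with the following property. For every $K$ there is $k_0$ such that, if $\max(k_0,z)\le k\le m$, then with probability at least $1-n^4q^{-z}$ we have $s_1\le Ak$ at all times at which $u(k)\le Kk$.
\end{proposition}

\begin{proof}
Let $\psi(x)=nx/(n-x)$, so that
\[
\psi'(x)=\frac{\psi(x)}x+\frac{\psi(x)}{n-x}\ge1 .
\]
For a small absolute constant $\lambda\le1/10$, take the barrier
\[
M=k,\qquad \Phi(x,j)=\lambda\bigl(\psi(x)-(j+k)^{3/5}\bigr)-2k .
\]
Below, $o(\cdot)$ refers to $k\to\infty$ and is uniform in all other variables. Initially all heights are $\le0$, because $\binom{m+1}2^{3/5}>\psi(m+1)$ for large $m$.

Consider a firing $(x,j)$ at a site holding a small chip. If $x\le k$, it is harmless, since $\lambda\psi(k+1)\le k$. So let $x>k$, and put $U=j+k$. By (F2), we have $x\le 3n/4+1$ and $d(x)\ge k/2$. Proposition~\ref{prop:shape}.4 and the inequality $g^-(x)+g^+(x)\ge1$ give $|g^\pm(x)|\le4U/k$. Hence
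\[
u(x\pm1)+k=(1+o(1))U,\qquad \psi(x\pm1)=(1+o(1))\psi(x).
\]
Consequently, the firing is harmless if $U^{3/5}>1.01\,\psi(x)$.

Now assume that $U^{3/5}\le1.01\,\psi(x)$. We show that the firing is contracting. We have $\tau=(\frac35+o(1))\lambda U^{-2/5}=o(\lambda)$. Also $U=O(x^{5/3})$, so $\sqrt{2U}=o(x)$. The last bound of Proposition~\ref{prop:shape}.4 for $g^-=g^-(x)$, and the first one for $g^+=g^+(x)$, give
\begin{equation}\label{eq:drops}
\tau g^-\le0.61\,\lambda\frac{\psi(x)}x+o(\lambda),\qquad
\tau g^+\le1.22\,\lambda\frac{\psi(x)}{n-x}+o(\lambda).
\end{equation}
Since $g^-+g^+\ge1$, the quantities $\tau|g^\pm|$ and $\tau c$ are $O(\lambda)$. Moreover,
\[
a=\lambda\psi'(x)-\tau g^-+o(\lambda),\qquad b=\lambda\psi'(x)+\tau g^++o(\lambda).
\]
In particular, $a$ and $b$ are $O(\lambda)$, and $b\ge a-o(\lambda)>0$. Subtract the left side of~\eqref{eq:contract} from the right side, and divide by $\ln q$. Using $c=1+g^-+g^+$ and~\eqref{eq:drops}, we obtain
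\begin{align*}
a-\tfrac1{100}b-\tfrac{50}{99}\tau c+O(\lambda^2)
&\ge\lambda\Bigl(0.99\,\psi'(x)-0.92\,\frac{\psi(x)}x-0.63\,\frac{\psi(x)}{n-x}\Bigr)-o(\lambda)-O(\lambda^2)\\
&\ge0.07\,\lambda-o(\lambda)-O(\lambda^2).
\end{align*}
This is positive once $\lambda$ is fixed small enough and $k$ is large.

By Proposition~\ref{prop:barrier}, with the required probability we always have $H_1<z\le k$, and hence
\[
s_1\le\psi(s_1)\le(u(s_1)+k)^{3/5}+3k/\lambda .
\]
Suppose that $u(k)\le Kk$, with $k>2K+1$. Since $\ell_\rho(k)\ge k\min(\rho,k-1)/2$, Proposition~\ref{prop:shape}.3 gives $g^-(y)\le2K+1$ for all $y\ge k$. So if $s_1\ge k$, then $u(s_1)+k\le(2K+2)s_1$, and $(u(s_1)+k)^{3/5}\le s_1/4$ for large $k$. The claim follows with $A=4/\lambda$.
\end{proof}

\subsection{Shrinking the unsorted window}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Fix $k$ with $z\le k\le m$, and put $v(x)=k\ln(u(x)+k)$. On the sites with $d(x)\ge k/3$, Proposition~\ref{prop:shape}.4 gives $g^\pm(x)\le1+6u(x)/k$. For large $k$, it follows that on these sites
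\begin{equation}\label{eq:lip}
|v(x)-v(x+1)|\le7,\quad\text{and a firing with $c$ chips lowers $v(x)$ by at most }\min(1,12/c).
\end{equation}
Let $V_0=k\ln(2k)+1500Ak$ and $K=2e^{1500A}$. Initially $v(k)>V_0$, and $v(k)\le V_0$ implies $u(k)\le Kk$.

Call the shadow \emph{$\Delta$-confined} if no $\xl$ lies to the left of $k-\Delta$ and no $\xs$ lies to the right of $k+\Delta$. Let $\mathcal C(\Delta,V)$ be the event that it is $\Delta$-confined at all times at which $v(k)\le V$. By Proposition~\ref{prop:far}, $\mathcal C(Ak,V_0)$ fails with probability at most $n^4q^{-z}$.

\medskip
\textbf{Claim.} \emph{Let $30z\le\Delta\le Ak$, let $V\le V_0$, and suppose that $V'=V-300\Delta\ge k\ln(2k)$. The probability that $\mathcal C(\Delta,V)$ holds and $\mathcal C(0.8\Delta,V')$ fails is at most $2n^4q^{-z}$.}

\medskip
To prove the claim, put $x_0=\lceil\max(k-\Delta,k/2)\rceil$ and $x_1=\lfloor\min(k+\Delta,m+1+k/2)\rfloor$. Let $t_0$ be the first time at which $v(k)\le V$. On $\mathcal C(\Delta,V)$, from $t_0$ on, no $\xl$ lies to the left of $x_0$ and no $\xs$ lies to the right of $x_1$; here we use (F2).

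Property~\eqref{eq:lip} holds on $[x_0-1,x_1+1]$. Hence, from $t_0$ on, $u=O(k)$ there, and the drops on $[x_0,x_1]$ have absolute value at most an absolute integer constant $R$. We take $z_0>R$, so that $R+1\le\Delta/6$. Consider the barrier
\[
M=\min(k,\;k-x_0+1+R),\qquad
\Phi(x,j)=\tfrac23(x-k)-\tfrac\Delta2-\tfrac1{200}\bigl(k\ln(j+k)-V'-7\Delta\bigr)_+ .
\]
\begin{itemize}
\item A path of index $\le M$ at a site $\le x_0$ has height at most $\frac13(k-x_0)+1+R-\frac\Delta2\le0$. So firings to the left of $x_0$ are harmless. Firings to the right of $x_1$ involve no small chip, and are harmless too.
\item By~\eqref{eq:count}, exactly $k-x_0+1+g^-(x_0)\le M$ small chips lie at sites $\ge x_0$. For a firing in $[x_0,x_1]$, \eqref{eq:lip} gives $a,b\in[0.63,0.71]$ and $\tau\le0.06/c$. The left side of~\eqref{eq:contract} is then below $0.2$, and the right side is above $0.6$. So these firings are contracting.
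\item At time $t_0$ we have $v\ge V-1-7\Delta$ on $[x_0,x_1]$. The heights of the paths in this interval are therefore at most $\frac76\Delta+\frac23\Delta-\frac12\Delta-\frac{285}{200}\Delta<0$.
\end{itemize}
By Proposition~\ref{prop:barrier}, outside an event of probability $n^4q^{-z}$, we have $H_1<z$ from $t_0$ on. When $v(k)\le V'$, the last term of $\Phi$ vanishes on $[x_0,x_1]$, and therefore $s_1-k\le\frac34\Delta+\frac32z\le0.8\Delta$.

The same argument, with left and right exchanged, applies to the paths of the large chips. Indeed, \eqref{eq:lip} is symmetric, and by~\eqref{eq:count} at most $x_1-k+R$ large chips lie at sites $\le x_1$. This proves the claim.

\medskip
Apply the claim with $\Delta=Ak,\ 0.8Ak,\ 0.8^2Ak,\dots$, as long as $\Delta\ge30z$. There are $O(\log n)$ steps, and they lower $V$ by at most $1500Ak$ in total. Hence, outside an event of probability $O(n^4q^{-z}\log n)$, the $k$-shadow is $30z$-confined whenever $u(k)\le k$.

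Finally, let $k$ vary. The mirror symmetry gives the same conclusion for $m<k\le n-z$, with $k+1$ as the centre of the window, whenever $u(k+1)\le d(k+1)$. A chip $i\le n-z$ is small for $k=\max(i,z)$, so its site is at most $i+32z$. For $i>n-z$ this bound is trivial. The lower bound is symmetric, and a union bound over $k$ completes the proof.
\end{proof}

\section{The last layers: a noisy bubble sort}\label{sec:waves}

\begin{definition}
A firing order is \emph{$h$-regular} if $d(p_j)>4h$ for $1\le j\le h$. A firing with three chips present is \emph{exact} if it chooses the smallest and the largest of them.
\end{definition}

\begin{theorem}\label{thm:regular}
Let $n$ be large, and execute an $h$-regular firing order with $h\ge(\ln n)^3$. With probability at least $1-\exp(-\delta\sqrt h)$, the following holds: the output is $\id$ if the last firing is exact, and it is an adjacent transposition otherwise.
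\end{theorem}

We first describe the last layers, which play the role of the grid of~\cite{KL}. For $j\le h$, the $j$th \emph{wave} is the set of firings $W_j=\{(x,j):d(x)>j\}$. To \emph{compare} two positions of a word means to put their letters in increasing order.

\begin{proposition}\label{prop:waves}
An $h$-regular firing order can be rearranged, without changing the joint law of the output and of the last firing, so that it ends with $W_h,W_{h-1},\dots,W_1$. Read the chips from left to right as a word. Then $W_j$ acts on this word as follows, where $p=p_j$:
\begin{enumerate}
\item it compares the positions $(j,j+1),(j+1,j+2),\dots,(p-2,p-1)$, in this order;
\item it compares the positions $(n-j,n-j+1),\dots,(p+1,p+2)$, in this order;
\item it sorts the positions $p-1,p,p+1$;
\item unless the firing $(p,j)$ is exact, it then exchanges two adjacent letters of this triple.
\end{enumerate}
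\end{proposition}

\begin{proof}
Consider the moment just before a firing $(x,j)\in W_j$. Since $u(x)<d(x)$, Proposition~\ref{prop:shape}.4 gives $g^\pm(x)\le1$. Since $c(x)\ge2$, there are only two possibilities.
\begin{itemize}
\item Both neighbours of $x$ have profile $j-1$. Then $c(x)=3$, and $x=p_j$ by Proposition~\ref{prop:shape}.1.
\item One neighbour has profile $j-1$, and the other has profile $j$. Then $c(x)=2$. The second neighbour is the one towards $p_j$, so it also satisfies $d>j$.
\end{itemize}
In both cases, all later firings at $x-1$, $x$, and $x+1$ belong to $W_j\cup\dots\cup W_1$. Firings at distance at least $2$ commute, together with their random choices. So we can move $W_1$ to the end, then $W_2$ just before it, and so on, keeping the internal order of each wave.

Before $W_j$, the profile is now $\min(j,d-1)$. The sites $1$ and $n$ are empty, the sites $j+1$ and $n-j$ hold two chips each, and the other sites of $[1,n]$ hold one chip each. The wave proceeds from both ends towards $p$. Its firing at $x<p$ compares the positions $(x-1,x)$, and its firing at $x>p$ compares $(x,x+1)$. The order in which we read the two initial piles is irrelevant, since they are compared first. Finally, chips $\alpha<\beta<\gamma$ at $p$ become $\alpha\beta\gamma$ if the firing is exact, and $\alpha\gamma\beta$ or $\beta\alpha\gamma$ otherwise.
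\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Rearrange the order as above, and apply Theorem~\ref{thm:band} to the new order with $z=\lfloor\sqrt h/100\rfloor$. Before $W_h$, the site of a chip and its position in the word differ by at most $1$. The firings $(p_j,j)$ are exact independently, each with probability $1/3$. So, with probability at least $1-\exp(-\delta\sqrt h)$, both of the following hold:
\begin{itemize}
\item before $W_h$, each letter is within $\Delta=33z$ of its correct position, where $\Delta^2\le h/6$;
\item at least $h/6$ of the firings $(p_j,j)$ with $2\le j\le h$ are exact.
\end{itemize}
We show that, in this case, every $k$-shadow is sorted after step~3 of $W_1$. The word is then $\id$ at that moment, and the theorem follows.

\smallskip
[\textit{First case:} $k<2h$.] We claim that before $W_j$ all letters $\xs$ are in the first $k+j$ positions. This holds for $j=h$, since $\Delta\le h$. Suppose that it holds for $j$. One of the $k+1$ positions $j,\dots,k+j$ contains an $\xl$. Since $k+j<p_j-1$, step~1 brings an $\xl$ to position $k+j$, and the rest of the wave involves only letters $\xl$. So after $W_j$ all letters $\xs$ are in the first $k+j-1$ positions. For $j=1$, the shadow is thus sorted from step~1 on. The case $k>n-2h$ is symmetric.

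\smallskip
[\textit{Second case:} $2h\le k\le n-2h$.] Let $I_k$ be the number of pairs formed by an $\xl$ and a later $\xs$. Before $W_h$, all such pairs lie in the positions $k-\Delta+1,\dots,k+\Delta$, so $I_k\le\Delta^2\le h/6$.

Suppose that $1\le I_k\le h$ before a wave. Take a factor $\xl\xs$, at the positions $(i,i+1)$. The number of letters $\xl$ up to position $i$ and the number of letters $\xs$ after it are positive, and they differ by $|i-k|$. So $|i-k|<I_k\le h$, and steps 1--3 act on this pair of positions. They cannot all leave the shadow unchanged, and hence they lower $I_k$ by at least $1$. Step~4 raises $I_k$ by at most $1$, and does nothing if the firing is exact.

Thus a wave never increases a positive $I_k$, and it lowers it if $(p_j,j)$ is exact. If $I_k=0$ before a wave, then $I_k\le1$ after it. Consequently $I_k\le1$ before $W_1$, and $I_k=0$ after step~3 of $W_1$.
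\end{proof}

\section{Random firing orders: the ends finish first}\label{sec:random}

\begin{theorem}\label{thm:random}
There is $h=\Theta(n^{1/20})$ such that, under every local protocol and for all large odd $n$, the firing order is $h$-regular with probability at least $1-e^{-\delta h}$.
\end{theorem}

We run the protocol in continuous time. Each site has a Poisson clock of rate $1$, and fires at its rings if it is unstable. A site with $c\ge3$ chips makes additional firings at rate $w(c)-1$. Let $T(J)$ be the first time at which $\max u\le J$.

The proof compares two speeds. The top of the profile descends by at most about $1/3$ per unit of time, and this leaves enough time for its sides to flatten. We use two propositions.

\begin{proposition}\label{prop:slow}
For all large $J\le m/2$, we have $\PP\bigl(T(J/100)\le T(J)+2.9J\bigr)\le e^{-\delta J^2}$.
\end{proposition}

\begin{proof}
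Start at time $T(J)$, and take $y$ with $u(y)=\lfloor J\rfloor$. By symmetry, assume that $y\le m+1$. Let $I$ consist of the $\Lambda=\lfloor J/100\rfloor$ sites following $y$. By Proposition~\ref{prop:shape}.4, $g^+\le1$ on $\{y\}\cup I$. So each site of $I$ must fire at least $0.98J-1$ times by time $T(J/100)$.

From now on, all drops have absolute value at most $D=1+\sqrt{2J}$. This has three consequences.
\begin{enumerate}
\item By~\eqref{eq:count}, $I$ never holds more than $\Lambda+2D$ chips.
\item At most $DJ$ of the remaining firings have three or more chips present. Indeed, a firing with $c$ chips lowers $\sum_x g^-(x)^2$ by $2(c-2)$. This sum is at most $2DJ$, since $\sum_x|g^-(x)|\le2J$ by Proposition~\ref{prop:shape}.1.
\item At any time, only $O(D)$ sites $x$ have $(c(x-1),c(x),c(x+1))=(2,1,2)$. Indeed, such a site has $g^-(x+2)=g^-(x-1)-2$. If $x'\ge x+3$ is another one, then Proposition~\ref{prop:shape}.2 gives $g^-(x'-1)\le g^-(x-1)-1$.
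\end{enumerate}
Call a firing \emph{simple} if exactly two chips are present. Let $Q$ count the simple firings in $I$. Let $Q'$ count the occasions on which a site of $I$ passes from one chip to two because of a simple firing of a neighbour. Put $Y=2Q+Q'$.

A simple firing empties its site, which must then pass from one chip to two before it fires again. Hence $Q'\ge Q-\Lambda-2DJ$. At time $T(J/100)$ we have $Q\ge(0.98J-1)\Lambda-DJ$, and therefore
\[
Y\ge2.94\,J\Lambda-O(J^{3/2}).
\]

On the other hand, let $n_i$ be the number of sites of $I$ with exactly $i$ chips. A site with two chips fires at rate $1$. So the expected rate of increase of $Y$ is at most $2n_2+n_1+O(D)\le\Lambda+O(D)$, and the jumps of $Y$ are at most $4$. With $\varepsilon=10^{-3}$, the value of $Y$ at time $T(J)+2.9J$ satisfies
\[
\EE\,e^{\varepsilon Y}\le\exp\bigl(2.9J(\Lambda+O(D))\,\varepsilon e^{4\varepsilon}\bigr)
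\le\exp\bigl(\varepsilon(2.92\,J\Lambda+O(J^{3/2}))\bigr).
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:front}
Let $\rho\ge1$ be an integer, and let $y$ be large. Suppose that $u\le\min(\ell_\rho,\rho y)$ at a stopping time $\sigma$. With conditional probability at least $1-e^{-\delta y}$, the following holds.
\begin{enumerate}
\item If $\rho\ge2$, then $u\le\ell_{\rho-1}$ at time $\max\bigl(\sigma+5.5y,\;T((\rho-1)y)\bigr)$.
\item If $\rho=1$, then $u$ vanishes on $[1,y/100]$ at time $\sigma+2y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parametrize the pairs $(x,j)$ with $\ell_{\rho-1}(x)<j\le\ell_\rho(x)$ by \emph{cells} $[\alpha,\beta]$, with integers $\alpha,\beta\ge0$:
\[
x=\rho+1+\alpha+\beta,\qquad j=\ell_\rho(x)-\alpha=\tbinom{\rho+1}2+(\rho-1)\alpha+\rho\beta .
\]
Call a cell \emph{done} if $u(x)<j$, and extend these definitions to $\alpha=-1$. At time $\sigma$, the cells with $\alpha=-1$ or $\beta\ge y$ are done.

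Suppose that $[\alpha-1,\beta]$, $[\alpha,\beta+1]$, and $[\alpha-1,\beta+1]$ are done. This means that
\[
u(x-1)\le j-\rho,\qquad u(x+1)\le j+\rho-1,\qquad u(x)\le j .
\]
If $u(x)=j$, then $c(x)\ge2$ by~\eqref{eq:count}. So $[\alpha,\beta]$ is done at the latest when the clock of $x$ next rings.

Put $G(\alpha,\beta)=\sigma$ if $\alpha=-1$ or $\beta\ge y$. Otherwise, let $G(\alpha,\beta)$ be the first ring at $x$ after both $G(\alpha-1,\beta)$ and $G(\alpha,\beta+1)$. By induction, $[\alpha,\beta]$ is done at time $G(\alpha,\beta)$. Cells on the same site wait during disjoint time intervals. So, as in the usual corner growth model~\cite{Rost}, the waiting times are independent exponential variables of mean $1$, and $G-\sigma$ is their maximal sum along a monotone lattice path. Recall that a sum of $N$ such variables exceeds $t$ with probability at most $(1-\theta)^{-N}e^{-\theta t}$, for any $0<\theta<1$.

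1. The square $0\le\alpha,\beta<y$ has $O(4^y)$ maximal paths, each with $2y+O(1)$ cells. Take $\theta=7/11$. All cells of the square are done at time $\sigma+5.5y$, except with probability
\[
O\bigl((4\cdot2.75^2\,e^{-3.5})^y\bigr)=O(0.92^y).
\]
The cells with $\alpha\ge y$ have $j>(\rho-1)y$, so they are done at time $T((\rho-1)y)$. When all cells are done, $u\le\ell_{\rho-1}$.

2. The rectangle $0\le\alpha<y/100$, $0\le\beta<y$ has $O(e^{0.06y})$ maximal paths, each with $1.01y+O(1)$ cells. Take $\theta=1/2$. All its cells are done at time $\sigma+2y$, except with probability $O(e^{-0.2y})$. The cell $[\alpha,0]$ is done exactly when $u(\alpha+2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\rho_0=\lfloor\sqrt m\rfloor$, and define
\[
J_{\rho_0}=\rho_0^2/2,\qquad J_{\rho-1}=(1-1.9/\rho)\,J_\rho\quad(2\le\rho\le\rho_0),\qquad y_\rho=J_\rho/\rho .
\]
Then $\kappa:=J_1=\Theta(\rho_0^{0.1})=\Theta(n^{1/20})$. Moreover,
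\[
y_\rho\ge\kappa,\qquad J_{\rho-1}\le(\rho-1)y_\rho,\qquad J_\rho-J_{\rho-1}=1.9\,y_\rho .
\]
Define stopping times by $\sigma_{\rho_0}=T(J_{\rho_0})$, by
\[
\sigma_{\rho-1}=\max\bigl(\sigma_\rho+5.5y_\rho,\;T(J_{\rho-1})\bigr)\qquad(2\le\rho\le\rho_0),
\]
and by $\sigma_0=\sigma_1+2\kappa$.

At time $\sigma_{\rho_0}$ we have $u(x)\le\min\bigl(\binom x2,\rho_0^2/2\bigr)\le\ell_{\rho_0}(x)$. Apply Proposition~\ref{prop:front} successively for $\rho=\rho_0,\dots,1$. Outside an event of probability $\rho_0e^{-\delta\kappa}$, we obtain $u\le\min(\ell_\rho,J_\rho)$ at each time $\sigma_\rho$ with $\rho\ge1$, and $u=0$ on $[1,\kappa/100]$ at time $\sigma_0$.

By Proposition~\ref{prop:slow}, outside another event of probability $\rho_0e^{-\delta\kappa}$, we have
\[
T(J_\rho)+2.9J_\rho<T(J_\rho/100)\le T(\kappa/100)\qquad\text{for all }\rho .
\]
Unfolding the recursion, and using $5.5/1.9<2.9$, we find
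\[
\sigma_0=2\kappa+\max_{1\le\rho\le\rho_0}\Bigl(T(J_\rho)+\frac{5.5}{1.9}(J_\rho-\kappa)\Bigr)<T(\kappa/100).
\]
So, at time $\sigma_0$, the sites $x\le\kappa/100$ have finished firing, while none of the layers $j\le\kappa/100$ has finished. Hence $p_j>\kappa/100$ for these $j$. By symmetry, the same bound holds for $n+1-p_j$ with the same probability. The theorem follows with $h=\lfloor\kappa/400\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the firing order, and combine Theorems~\ref{thm:regular} and~\ref{thm:random}. Outside an event of probability $\exp(-\delta n^{1/40})$, the output is $\id$ when the last firing is exact, and an adjacent transposition otherwise. The last firing is exact with probability $1/3$. The upper bound was noted after~\eqref{eq:count}.
\end{proof}

\section{Conclusion}

Under every local protocol, chip-firing with an odd number of chips corrects, with high probability, all its errors except the last one. The proof treats the two sources of randomness separately. Random pairs keep all shadows nearly sorted, in any firing order. Random sites keep the last layers away from the ends.

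Protocol (P3) remains open. By Theorem~\ref{thm:regular}, it would suffice to show that its firing order is $\lceil(\ln n)^3\rceil$-regular with probability tending to $1$. This is a question about unlabeled firing orders, each weighted by the product of the numbers $\binom c2$ over its firings. We also made no attempt to optimize the exponent $1/40$. A better understanding of the site $p_1$ of the last firing would be a natural next step, since this site also locates the transposition in an unsorted output.

\end{document}
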